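\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}

\title{The Ehrhard--Borell inequality for fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be an open set in $\R^N$, and let $u$ solve
$\partial_tu=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$ with $1<p<2$, or
$\partial_tu=\Delta u^m$ with $0<m<1$. Initially $u=0$ in $\Omega$, and the value $1$
is prescribed either on $\partial\Omega$ or as the initial value outside $\Omega$.
We prove that these flows satisfy Ehrhard's inequality, with the one-dimensional
similarity solution in place of the Gaussian distribution function. For the first
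equation it holds for all open sets and in Borell's full range of coefficients. For
the second it holds for convex sets, and for arbitrary open sets in the form that
Borell found for exit times. As consequences we obtain the convexity of level sets
at all times, a Brunn--Minkowski inequality for heating times, and the strongest
concavity preserved by each flow. The inequality fails, already for balls, if $p>2$
or $m>1$, and for every nonlinear uniformly parabolic equation
$\partial_tu=\Delta\phi(u)$.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a nonempty open set in $\R^N$. No regularity or boundedness is
assumed. Write $\Delta_pu=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$. We study the fast
diffusion equations
\begin{align}
\partial_tu&=\Delta_pu\qquad(1<p<2),\label{P}\\
\partial_tu&=\Delta u^m\qquad(0<m<1).\label{F}
\end{align}
In connection with \eqref{F} we always put $p=2$. Denote by $u_\Omega$ the solution
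of either the initial-boundary value problem
\begin{equation}\label{D}
u=1\ \text{ on }\partial\Omega\times(0,\infty),\qquad u=0\ \text{ on }\Omega\times\{0\},
\end{equation}
extended by $1$ outside $\Omega$, or the Cauchy problem
\begin{equation}\label{C}
u=\mathcal X_{\Omega^c}\ \text{ on }\R^N\times\{0\},
\end{equation}
where $\mathcal X_{\Omega^c}$ is the characteristic function of $\R^N\setminus\Omega$.

Sakaguchi \cite{S} showed how the principal curvatures of $\partial\Omega$ appear in
$u_\Omega$ as $t\to0^+$, by comparing $u_\Omega$ near $\partial\Omega$ with
one-dimensional similarity solutions. We show that the same similarity solutions
relate $u_\Omega$ to the geometry of $\Omega$ at all points and all times, through
sharp inequalities.

Let $\psi(t^{-1/p}x)$ and $\varphi(t^{-1/p}x)$ be the solutions of \eqref{C} and
\eqref{D}, respectively, for $N=1$ and $\Omega=(0,\infty)$. Then
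$\psi:\R\to(0,1)$ and $\varphi:[0,\infty)\to(0,1]$ are decreasing bijections. Set
\[
Z_\Omega(x,\tau)=\tau\,\psi^{-1}\bigl(u_\Omega(x,\tau^p)\bigr)
\qquad(x\in\R^N,\ \tau>0).
\]
We agree that $\psi^{-1}(0)=\varphi^{-1}(0)=\infty$, $\psi^{-1}(1)=-\infty$ and
$\infty-\infty=-\infty$. For problem \eqref{C} and a half-space, $Z_\Omega$ is the
signed distance to the boundary. Our first theorem concerns the $p$-Laplace case.

\begin{theorem}\label{thP}
Consider \eqref{P} with either \eqref{D} or \eqref{C}. Let $\Omega_0,\Omega_1$ be
open sets, and let $\tau,\tau_0,\tau_1>0$ satisfy
$|\tau_0-\tau_1|\le\tau\le\tau_0+\tau_1$. Then, for all $x_0,x_1\in\R^N$,
\begin{equation}\label{main}
Z_{\Omega_0+\Omega_1}(x_0+x_1,\tau)\ge Z_{\Omega_0}(x_0,\tau_0)+Z_{\Omega_1}(x_1,\tau_1).
\end{equation}
\end{theorem}

Its counterpart for the porous medium type equation is as follows.

\begin{theorem}\label{thF}
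Consider \eqref{F} with either \eqref{D} or \eqref{C}. Let $\Omega_0,\Omega_1$ be
convex open sets, and let $\tau,\tau_0,\tau_1>0$ satisfy $\tau\le\tau_0+\tau_1$.
Then \eqref{main} holds for all $x_0,x_1\in\R^N$. If both sets are bounded,
$\tau=\tau_0+\tau_1$ and the right-hand side is finite, then equality holds if and
only if $(\Omega_0-x_0)/\tau_0=(\Omega_1-x_1)/\tau_1$.
\end{theorem}

For problem \eqref{C}, half-spaces with the same normal give equality in
\eqref{main}. They also give equality in the next theorem, which concerns problem
\eqref{D} and needs no convexity for either equation.

\begin{theorem}\label{thD}
Consider \eqref{P} or \eqref{F} with \eqref{D}. For all open sets
$\Omega_0,\Omega_1$, all $x_i\in\Omega_i$ and all $t>0$,
\[
\varphi^{-1}\bigl(u_{\Omega_0+\Omega_1}(x_0+x_1,t)\bigr)\ge
\varphi^{-1}\bigl(u_{\Omega_0}(x_0,t)\bigr)+\varphi^{-1}\bigl(u_{\Omega_1}(x_1,t)\bigr).
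\]
\end{theorem}

For $0<c\le1$ let $T_c(\Omega)=\sup\{t:\inf_xu_\Omega(x,t)<c\}$ be the time needed to
heat $\Omega$ to the level $c$. In particular, $T_1$ is the extinction time of
$1-u_\Omega$.

\begin{corollary}\label{cor}
Consider \eqref{P} or \eqref{F}, with either \eqref{D} or \eqref{C}.
\begin{enumerate}
\item[\rm(1)] If $\Omega\ne\R^N$ is convex, then $Z_\Omega$ is concave in $(x,\tau)$
and nonincreasing in $\tau$. In particular, each set
$\{(x,\tau):u_\Omega(x,\tau^p)<c\}$ is convex.
\item[\rm(2)] For \eqref{F} and a bounded convex $\Omega$, the function
$Z_\Omega(\cdot,\tau)$ is strictly concave, in $\Omega$ for \eqref{D} and in $\R^N$
for \eqref{C}. There, $u_\Omega(\cdot,t)$ has exactly one critical point for every
$t>0$.
\item[\rm(3)] For the sets allowed in Theorems \ref{thP} and \ref{thF},
\[
T_c(\Omega_0+\Omega_1)^{1/p}\ge T_c(\Omega_0)^{1/p}+T_c(\Omega_1)^{1/p}.
\]
For \eqref{F}, $c<1$ and bounded convex sets, equality holds if and only if the two
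sets are homothetic.
\end{enumerate}
\end{corollary}

The method also applies to zero boundary values. Let $F:[0,1)\to[-\infty,\infty)$ be
continuous and strictly increasing, with $F(0)=-\infty$. We say that an equation
\emph{preserves $F$-concavity} if the following holds for every bounded convex
domain $\Omega$ and every $g\in C(\overline\Omega;[0,1))$ vanishing on
$\partial\Omega$: if $F(g)$ is concave, then the solution $u$ with initial value $g$
and boundary value $0$ has $F(u(\cdot,t))$ concave for all $t>0$.

\begin{theorem}\label{thH}
Let $H=-\psi^{-1}$. Each of the equations \eqref{P} and \eqref{F} preserves its
$H$-concavity, and this is the strongest concavity that it preserves: if it
preserves $F$-concavity, then $F\circ H^{-1}$ is concave.
\end{theorem}

Our last theorem shows that the fast diffusion structure is essential. Here $\psi$
and $Z_\Omega$ are defined as above from the equation in question, and the failure
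in (1) occurs at points where $0<u_\Omega<1$.

\begin{theorem}\label{thN}
Let $N\ge2$.
\begin{enumerate}
\item[\rm(1)] Consider \eqref{P} with $p>2$, or \eqref{F} with $m>1$, or
$\partial_tu=\Delta\phi(u)$, where $\phi\in C^\infty[0,1]$ is not affine and
$\phi'>0$ on $[0,1]$. Then \eqref{main} fails for problem \eqref{C}, with
$\Omega_0=\Omega_1$ a ball and $\tau_0=\tau_1=\tau/2$.
\item[\rm(2)] There are a concave $\phi\in C^\infty[0,1]$ with $\phi'>0$ on $[0,1]$
and a bounded convex domain $\Omega$ such that the solution of
$\partial_tu=\Delta\phi(u)$ with \eqref{D} has a nonconvex set
$\{x:u(x,1)<c\}$ for some $c\in(0,1)$.
\end{enumerate}
\end{theorem}

For the heat equation, \eqref{main} is the Gaussian inequality of Ehrhard \cite{E}
and Borell \cite{B1,B3}; see also \cite{BH}, and \cite{SvH} for the cases of
equality. Thus, for $N\ge2$ and convex sets, Ehrhard's inequality holds in the two
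families \eqref{P} and \eqref{F} exactly when $p\le2$ and $m\le1$. The linear
version of Theorem \ref{thD} is Borell's inequality for Brownian exit times
\cite{B2}. The linear version of Theorem \ref{thH} is due to Ishige, Salani and
Takatsu \cite{IST}, who call the property hot-concavity; our proof of optimality
follows theirs.

For nonlinear diffusion, earlier work deals mainly with the concavity of a power of
the solution \cite{DHL,L,LV,CW} and with convex rings \cite{DK}. The closest result
is that of Ishige, Liu and Salani \cite{ILS}, who compare three solutions of
\eqref{F} through the power mean of order $(m-1)/2$ and deduce the
Borell--Brascamp--Lieb inequality. Such results control superlevel sets. Equation
\eqref{P} is invariant under $u\mapsto1-u$, so for it the qualitative statements of
Corollary \ref{cor} can also be approached through power concavity. Equation
\eqref{F} has no such symmetry. To our knowledge, no inequality of Ehrhard type was
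known for either equation. We do not decide whether the sublevel sets in
Corollary \ref{cor} remain convex when $m>1$.

The proofs have two parts. First, $w=\psi^{-1}(u)$ solves
\[
p\,\partial_tw=s(w)^2\Delta_pw-w|\nabla w|^p
\]
for a positive function $s$. Borell's argument treats constant $s$ and $p=2$. We
show that for fast diffusion $s$ satisfies suitable triangle inequalities. In the
$p$-Laplace case $s$ is the restriction of a Euclidean norm to a line. In the porous
medium type case there is no formula for $s$, and the inequalities come from a
linear differential equation hidden in the profile. Second, these inequalities are
exactly what is needed in the concavity maximum principle of Korevaar \cite{Ko} and
Kennington \cite{Ke}, which we use in the envelope form of \cite{ALL,ILS}.

Section \ref{s2} collects the standard facts that we use. Section \ref{s3} studies
$\psi$, and Section \ref{s4} contains the computation at a point of contact.
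Sections \ref{s5} and \ref{s6} give the comparison arguments for \eqref{P} and
\eqref{F}. The positive results are proved in Section \ref{s7}, and Theorem
\ref{thN} in Section \ref{s8}.

\section{Preliminaries: solutions, regularity and comparison}\label{s2}

All solutions are bounded nonnegative weak solutions. For the following facts see
\cite{DiB,DGV,HP,V} and the references in \cite[Section 2]{S}.

\begin{itemize}
\item \emph{Regularity.} Solutions satisfy local H\"older estimates, and for
\eqref{P} so do their spatial gradients. Hence a solution of \eqref{P} is smooth
where $\nabla u\ne0$. A solution of \eqref{F} is smooth where $u>0$, and there it is
real analytic in $x$ \cite{Fr}.
\item \emph{Comparison.} The problem in a bounded Lipschitz open set with continuous
data has a unique solution continuous up to the parabolic boundary. The Cauchy
problem with bounded data has a unique bounded solution. The comparison principle
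holds for both.
\item \emph{Stability.} Consider uniformly bounded solutions on domains exhausting
$\R^N$ whose initial data converge in $L^1_{loc}$. They converge, locally uniformly
for $t>0$, to the solution of the limiting Cauchy problem.
\end{itemize}

Put $D=\Omega$ for \eqref{D} and $D=\R^N$ for \eqref{C}. Choose smooth bounded open
sets $D^k\Subset D$ increasing to $D$. Choose continuous functions
$g^k:\R^N\to(0,1]$ decreasing to $\mathcal X_{\Omega^c}$, with
$\{g^k<1\}\Subset\Omega\cap D^k$. Let $u^k$ be the solution in $D^k$ with initial
value $g^k$ and boundary value $1$, extended by $1$. Then $u^k$ is continuous,
$u^k\ge\min g^k>0$, and
\begin{equation}\label{approx}
u^k\downarrow u_\Omega\quad\text{as }k\to\infty.
\end{equation}
For problem \eqref{D} in an arbitrary open set, \eqref{approx} is our definition of
$u_\Omega$. By comparison it is independent of the choices made, and it agrees with
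the solution in \cite{S} whenever the latter exists. With the value
$\mathcal X_{\Omega^c}$ at $t=0$, the function $u_\Omega$ is upper semicontinuous on
$\R^N\times[0,\infty)$. It is a continuous solution in $D\times(0,\infty)$.

Suppose that $\Omega$ lies in a half-space $\{d>0\}$, where $d$ is affine and
$|\nabla d|=1$. Comparison with $u^k$ gives
\begin{equation}\label{half}
u_\Omega\ge\psi(t^{-1/p}d),\qquad\text{and for \eqref{D} also}\quad
u_\Omega\ge\varphi(t^{-1/p}d)\ \text{ in }\Omega.
\end{equation}

Finally, $u_{\kappa\Omega}(\kappa x,\kappa^pt)=u_\Omega(x,t)$ for $\kappa>0$, so that
$Z_{\kappa\Omega}(\kappa x,\kappa\tau)=\kappa Z_\Omega(x,\tau)$. Put
$w_\Omega=\psi^{-1}(u_\Omega)$, $a=\tau_0/\tau$ and $b=\tau_1/\tau$. After dividing
$\Omega_i$ and $x_i$ by $\tau_i$, inequality \eqref{main} becomes the case $t=1$ of
\begin{equation}\label{ab}
w_{a\Omega_0+b\Omega_1}(ax_0+bx_1,t)\ge a\,w_{\Omega_0}(x_0,t)+b\,w_{\Omega_1}(x_1,t).
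\end{equation}

\section{One-dimensional similarity solutions}\label{s3}

By uniqueness and comparison, the solution of \eqref{C} for $\Omega=(0,\infty)$ is
self-similar, and $\psi$ is nonincreasing with $\psi(-\infty)=1$ and
$\psi(\infty)=0$. Put
\[
\varrho=-\psi',\qquad
A=\begin{cases}p\varrho^{p-2}&\text{for \eqref{P}},\\
2m\psi^{m-1}&\text{for \eqref{F}},\end{cases}
\qquad s=\sqrt A,\qquad J=A\varrho.
\]
In both cases the equation for $\psi$ reads
\begin{equation}\label{ode}
J'=-\xi\varrho=-\xi J/A.
\end{equation}
For \eqref{P} it is solved explicitly (see \cite[Section 5]{S}) by
\begin{equation}\label{AP}
A(\xi)=\frac{2-p}{2(p-1)}(\xi^2+\lambda),
\end{equation}
where $\lambda>0$ is fixed by $\int_\R\varrho=1$. In this case
$\psi(-\xi)=1-\psi(\xi)$. For \eqref{F}, the profile is positive by the infinite
speed of propagation \cite{HP}. Hence it is smooth, and $\varrho>0$ by \eqref{ode}.

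Define
\[
\cL w=p\,\partial_tw-s(w)^2\Delta_pw+w|\nabla w|^p.
\]
Let $w$ be smooth, with $\nabla w\neq0$ if $p<2$, and let $u=\psi(w)$. The
right-hand side of \eqref{P} or \eqref{F} equals
$-\frac1p\mathrm{div}(J(w)|\nabla w|^{p-2}\nabla w)$. By \eqref{ode}, therefore,
\begin{equation}\label{change}
\partial_tu-\Delta_pu\quad(\text{respectively }\partial_tu-\Delta u^m)
\quad\text{equals}\quad-\frac{\varrho(w)}p\,\cL w.
\end{equation}

\begin{lemma}\label{lP}
For \eqref{P}, if $a,b>0$ and $|a-b|\le1\le a+b$, then
\begin{equation}\label{tri}
|as(\xi_0)-bs(\xi_1)|\le s(a\xi_0+b\xi_1)\le as(\xi_0)+bs(\xi_1)
\qquad(\xi_0,\xi_1\in\R).
\end{equation}
\end{lemma}

\begin{proof}
There are unit vectors $e_0,e_1\in\R^2$ with $|ae_0+be_1|=1$. By \eqref{AP}, it
suffices to apply the triangle inequality to $a(\xi_0,\sqrt\lambda\,e_0)$ and
$b(\xi_1,\sqrt\lambda\,e_1)$ in $\R^3$.
\end{proof}

\begin{lemma}\label{lF}
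For \eqref{F} we have $s'>0$, $s''>0$ and $s-\xi s'>0$ on $\R$. Consequently,
\begin{equation}\label{sub}
s\Bigl(\sum_j\nu_j\xi_j\Bigr)\le\sum_j\nu_js(\xi_j)
\end{equation}
whenever $\xi_j\in\R$, $\nu_j>0$ and $\sum_j\nu_j\ge1$.
\end{lemma}

\begin{proof}
The function $J=-2(\psi^m)'$ is integrable and decreases for $\xi>0$. So
$J(\infty)=0$ and $J(\xi)=\int_\xi^\infty\eta\varrho(\eta)\,d\eta>\xi\psi(\xi)$.
Thus $Y=J/\psi$ satisfies $Y>\max\{0,\xi\}$, and differentiation gives
\begin{equation}\label{AY}
A'=(1-m)Y>0,\qquad AY'=Y(Y-\xi)>0.
\end{equation}
In particular $s'>0$, and $A\ge c\xi^2$ for large $\xi$. Here and in the rest of this
proof, $c$ denotes various positive constants. Set
\[
G=(1+m)Y-2\xi.
\]
Differentiating the second identity in \eqref{AY}, we obtain
\[
2AY''=2\bigl((1+m)Y-\xi\bigr)Y'-2Y=Y'G+YG'.
\]
Since $G''=(1+m)Y''$, this is a linear equation for $G$:
\begin{equation}\label{G}
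(A^{-\gamma}G')'=\frac{1+m}2A^{-\gamma-1}Y'G,\qquad\gamma=\frac{1+m}{2(1-m)}.
\end{equation}

We claim that $G>0$. This is clear for $\xi\le0$. Suppose that $\xi_1$ is the first
zero of $G$. Then $G'(\xi_1)<0$ by uniqueness for \eqref{G}. By \eqref{G}, the
function $A^{-\gamma}G'$ decreases as long as $G<0$. Hence $G<0$ and
$G'\le-cA^\gamma$ on $(\xi_1,\infty)$, so $G'\to-\infty$. But
$G'=(1+m)Y'-2>-2$. This proves the claim, and it follows that
\[
4s^3s''=2AA''-(A')^2=(1-m)YG>0.
\]

Next we claim that $G'<0$. By \eqref{G}, $A^{-\gamma}G'$ is now strictly increasing.
If $G'\ge0$ somewhere, then $G'\ge cA^\gamma\ge c\xi^{2\gamma}$ for large $\xi$.
Since $(1+m)A''=(1-m)(G'+2)$, we get $A\ge c\xi^{2+2\gamma}$ for large $\xi$. Then
$\int_0^\infty\xi/A<\infty$, and \eqref{ode} gives $J(\infty)>0$, a contradiction.
Therefore $(1+m)Y'<2$, and
\[
2A>(1+m)Y(Y-\xi)=Y\bigl(G+(1-m)\xi\bigr)>\xi A'.
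\]
This says that $s-\xi s'>0$. So $\kappa s(\xi/\kappa)$ increases with $\kappa>0$.
Taking $\kappa=\sum_j\nu_j$ and using Jensen's inequality, we obtain \eqref{sub}.
\end{proof}

If $u$ is a solution and $\theta>0$, then so is
\begin{equation}\label{amp}
\theta u(x,\theta^{p-2}t)\ \text{ for \eqref{P}},\qquad
\theta u(x,\theta^{m-1}t)\ \text{ for \eqref{F}}.
\end{equation}
Hence $\varphi(\xi)=\theta\psi(\kappa\xi)$, where $\theta=1/\psi(0)$ and
$\kappa=\theta^{(2-p)/p}$ or $\kappa=\theta^{(1-m)/2}$, respectively. Identity
\eqref{change} holds for $\varphi$ as well, with $s$ replaced by
$s_\varphi(\xi)=\kappa^{-1}s(\kappa\xi)$. This function increases on $[0,\infty)$.
So for both equations the two lemmas give
\begin{equation}\label{triD}
|s_\varphi(\xi_0)-s_\varphi(\xi_1)|\le s_\varphi(\xi_0+\xi_1)\le
s_\varphi(\xi_0)+s_\varphi(\xi_1)\qquad(\xi_0,\xi_1\ge0).
\end{equation}

\section{Minkowski combinations of solutions}\label{s4}

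In the next lemma $s$ may be any positive function.

\begin{lemma}\label{contact}
Let $\nu_1,\dots,\nu_n>0$ and $x=\sum_j\nu_jx_j$. Let $w_j$ be a smooth solution of
$\cL w_j=0$ near $(x_j,t)$. Let $\omega$ be smooth near $(x,t)$, with
$\nabla\omega(x,t)\ne0$ if $p<2$. Suppose that
\[
\sum_j\nu_jw_j(y_j,t')\le\omega\Bigl(\sum_j\nu_jy_j,t'\Bigr)
\]
for $y_j$ near $x_j$ and $t'\le t$ near $t$, with equality for $y_j=x_j$, $t'=t$.
Put $s_j=s(w_j(x_j,t))$ and $\bar s=s(\omega(x,t))$. Assume that
$\bar s\le\sum_j\nu_js_j$ and that one of the following holds:
\begin{enumerate}
\item[\rm(i)] $\nabla^2w_j(x_j,t)\le0$ for all $j$;
\item[\rm(ii)] $n=2$ and $|\nu_1s_1-\nu_2s_2|\le\bar s$.
\end{enumerate}
Then $\cL\omega(x,t)\le0$. The inequality is strict if $\Delta_p\omega(x,t)<0$ and
$\bar s<\sum_j\nu_js_j$.
\end{lemma}

\begin{proof}
All functions are evaluated at the points of contact. We have
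$\nabla w_j=\nabla\omega=:P$ and $\partial_t\omega\le\sum_j\nu_j\partial_tw_j$. Put
$L_j=\Delta_pw_j$ and $L=\Delta_p\omega$. Since $\omega=\sum_j\nu_jw_j$, the
first-order terms cancel, and
\[
\cL\omega\le\sum_j\nu_js_j^2L_j-\bar s^2L.
\]
For real numbers $c_j$, the variations $y_j=x_j+c_jh$ give
$\sum_j\nu_jc_j^2\nabla^2w_j\le(\sum_j\nu_jc_j)^2\nabla^2\omega$. Take the trace
against the positive matrix $|P|^{p-2}(I+(p-2)|P|^{-2}P\otimes P)$, which is read as
$I$ if $p=2$. This yields
\[
\sum_j\nu_jc_j^2L_j\le\Bigl(\sum_j\nu_jc_j\Bigr)^2L.
\]
If $L\le0$, the choice $c_j=s_j$ proves both assertions. Let $L>0$. Under (i) all
$L_j\le0$, and we are done. Under (ii) choose $c_1=s_1$ and $c_2=-s_2$.
\end{proof}

In Sections \ref{s5} and \ref{s6}, $D_0,D_1$ are bounded open sets, and
$w_i:\R^N\times[0,\infty)\to[-\infty,\infty)$ are continuous functions equal to
$-\infty$ for $x\notin D_i$. For $a,b>0$ we set
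\begin{equation}\label{W}
W(x,t)=\sup\{aw_0(x_0,t)+bw_1(x_1,t):\ ax_0+bx_1=x\}.
\end{equation}
The supremum is attained. For $T>0$ and $c\in\R$, the function $W$ is bounded above
for $t\le T$, and $\{W\ge c,\ t\le T\}$ is a compact subset of
$(aD_0+bD_1)\times[0,T]$.

\section{Comparison with Minkowski combinations: the $p$-Laplace case}\label{s5}

Lemma \ref{contact} does not apply at critical points, where \eqref{P} is singular.
We treat these by a translation argument from the theory of singular equations
\cite{CGG}, together with the following estimate.

\begin{lemma}\label{slow}
Let $v$ be a continuous solution of \eqref{P} near $B\times\{t\}$, where $B$ is a
closed ball with center $x$. Then, as $h\to0^+$,
\[
\min_Bv(\cdot,t-h)-o(h)\le v(x,t)\le\max_Bv(\cdot,t-h)+o(h).
\]
\end{lemma}

\begin{proof}
Let $r$ be the radius of $B$, $q=p/(p-1)$, $\mu=\max_Bv(\cdot,t-h)$ and
$\kappa=\max_{B\times[t-h,t]}v-\mu$. Then $\kappa\to0$ as $h\to0$. The function
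\[
(y,t')\mapsto\mu+\kappa r^{-q}|y-x|^q+N(q\kappa r^{-q})^{p-1}(t'-t+h)
\]
solves \eqref{P} and dominates $v$ on the parabolic boundary of $B\times[t-h,t]$.
This gives the upper bound. For the lower bound, apply it to a constant minus $v$.
\end{proof}

\begin{proposition}\label{pP}
Let $|a-b|\le1\le a+b$, and suppose that $u_i=\psi(w_i)$ solves \eqref{P} in
$D_i\times(0,\infty)$. Let $D\supset aD_0+bD_1$ be open. Let
$u:D\times[0,\infty)\to[0,1]$ be upper semicontinuous, and a continuous solution of
\eqref{P} for $t>0$. If $u\le\psi(W)$ at $t=0$, then $u\le\psi(W)$ for all $t>0$.
\end{proposition}

\begin{proof}
The function $U=\psi(W)$ is positive and lower semicontinuous. If the conclusion
fails, there are $T,\varepsilon>0$ with
\[
2\delta:=\sup_{D\times[0,T]}(u-U-\varepsilon t)>0.
\]
The set $Q=\{U\le1-\delta,\ t\le T\}$ is compact in $D\times[0,T]$. For small
$\eta\in\R^N$ define
\[
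M(\eta)=\max_{(x,t)\in Q}\bigl[u(x+\eta,t)-U(x,t)-\varepsilon t\bigr].
\]
Outside $Q$ the bracket is less than $\delta$ for $t\le T$, so $M(0)=2\delta$. By
semicontinuity and the initial inequality, there are $\eta_0,t_0>0$ such that the
bracket is less than $\delta$ on $Q$ for $|\eta|\le\eta_0$ and $t\le t_0$. Since $u$
is continuous for $t>0$, we may also assume that $M(\eta)>\delta$ for
$|\eta|\le\eta_0$. Thus all maximum points have $t\ge t_0$, and $M$ is Lipschitz.

Let $(x,t)$ be a maximum point for some $|\eta|<\eta_0$, and let $x_0,x_1$ realize
\eqref{W}. Then $x_i\in D_i$ and $w_i(x_i,t)$ is finite. Suppose that
$\nabla u(x+\eta,t)\ne0$. The function
\[
v(y,t')=u(y+\eta,t')-\varepsilon t'-M(\eta)
\]
is smooth near $(x,t)$, and $\omega=\psi^{-1}(v)$ touches $W$ from above there for
$t'\le t$. Hence $\nabla w_i(x_i,t)=\nabla\omega(x,t)\ne0$, and $w_i$ is smooth near
$(x_i,t)$. Lemmas \ref{lP} and \ref{contact}(ii) give $\cL\omega\le0$. By
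\eqref{change}, $\partial_tv-\Delta_pv\ge0$ at $(x,t)$. But this quantity equals
$-\varepsilon$.

Therefore $\nabla u(x+\eta,t)=0$ at every maximum point. It follows that
$\nabla M=0$ wherever $M$ is differentiable, and so $M$ is constant for
$|\eta|<\eta_0$.

Now let $(x,t)$ be a maximum point for $\eta=0$, with $x_0,x_1$ as above. Apply
Lemma \ref{slow} to $u,u_0,u_1$ in balls centered at $x,x_0,x_1$, of a small fixed
radius $r<\eta_0/(a+b+1)$. We obtain points $y,y_0,y_1$ in these balls, depending on
$h$, such that
\[
u(y,t-h)\ge u(x,t)-o(h),\qquad w_i(y_i,t-h)\ge w_i(x_i,t)-o(h).
\]
For $x'=ay_0+by_1$ this gives $U(x',t-h)\le U(x,t)+o(h)$. Since
$U(x,t)\le1-2\delta$, we have $(x',t-h)\in Q$ for small $h$. Also
$|y-x'|<\eta_0$. Hence
\[
M(y-x')\ge M(0)+\varepsilon h-o(h),
\]
which contradicts the constancy of $M$.
\end{proof}

\section{Comparison with Minkowski combinations: the porous medium type case}\label{s6}

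Here $p=2$. The lower bound in \eqref{tri} is not available on the whole line, so we
pass to the concave envelope $W^*(\cdot,t)$ of $W(\cdot,t)$. By Carath\'eodory's
theorem,
\begin{equation}\label{Wstar}
W^*(x,t)=\max\sum_{j=1}^{N+2}\mu_j\bigl[aw_0(x_j,t)+bw_1(y_j,t)\bigr].
\end{equation}
The maximum is taken over $x_j\in\overline{D_0}$, $y_j\in\overline{D_1}$ and
$\mu_j\ge0$ with $\sum_j\mu_j=1$ and $\sum_j\mu_j(ax_j+by_j)=x$. Terms with
$\mu_j=0$ are omitted, and $\max\emptyset=-\infty$. The sum is upper semicontinuous
in all its variables. Hence the maximum is attained, and if $D\supset aD_0+bD_1$ is
convex, then $\{W^*\ge c,\ t\le T\}$ is a compact subset of $D\times[0,T]$.

\begin{proposition}\label{pF}
Let $s$ be any smooth positive function satisfying \eqref{sub} whenever
$\sum_j\nu_j=a+b$. Let $D\supset aD_0+bD_1$ be open and convex. Let
$w:D\times[0,\infty)\to(-\infty,\infty]$ be lower semicontinuous, bounded below, and
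continuous for $t>0$. Suppose that $w_0,w_1,w$ are smooth and annihilated by $\cL$
wherever they are finite and $t>0$. If $w>W^*$ at $t=0$, then $w\ge W^*$ for all
$t>0$.
\end{proposition}

\begin{proof}
Fix $T>0$. The set $E=\{W^*\ge w,\ t\le T\}$ is compact in $D\times(0,T]$. Near $E$
the function $w$ is finite and smooth, and on $E$ the function $W^*$ is bounded.

Suppose that $W^*>w$ somewhere in $E$, and let $\Lambda>0$. Let $(x,t)$ maximize
$e^{-\Lambda t}(W^*-w)$ over $E$, and put $\delta=(W^*-w)(x,t)>0$. Then
\[
\omega(y,t')=w(y,t')+\delta e^{\Lambda(t'-t)}
\]
touches $W^*$ from above at $(x,t)$ for $t'\le t$. Choose points realizing
\eqref{Wstar}. Since $W^*(\cdot,t)$ is concave, it lies below the tangent plane of
$\omega(\cdot,t)$ at $x$. Moving one point at a time in \eqref{Wstar}, we see that
$\nabla^2w_0(x_j,t)\le0$ and $\nabla^2w_1(y_j,t)\le0$ whenever $\mu_j>0$. So Lemma
\ref{contact}(i) applies, with the weights $a\mu_j$ and $b\mu_j$. It gives
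\[
0\ge\cL\omega=2\Lambda\delta-\bigl(s(w+\delta)^2-s(w)^2\bigr)\Delta w
+\delta|\nabla w|^2\ge(2\Lambda-C)\delta,
\]
where $C$ does not depend on $\Lambda$. This is impossible for large $\Lambda$.
\end{proof}

\section{Proofs of Theorems \ref{thP}--\ref{thD}, Corollary \ref{cor} and Theorem \ref{thH}}\label{s7}

\begin{proof}[Proof of Theorem \ref{thP}]
We prove \eqref{ab} for $|a-b|\le1\le a+b$. Put $\Omega=a\Omega_0+b\Omega_1$, and
let $D$ be as in Section \ref{s2}. Let $u_i^k$ and $D_i^k$ be the approximations
\eqref{approx} for $\Omega_i$, and form $W$ from $w_i=\psi^{-1}(u_i^k)$. If
$W(x,0)>-\infty$, then $x\in\Omega$, so $u_\Omega(x,0)=0$. Proposition \ref{pP} gives
$w_\Omega\ge W$. Letting $k\to\infty$ yields \eqref{ab}.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thF}]
Let $a+b\ge1$, and use the same notation. For $0<\theta<1$ put
\begin{equation}\label{v}
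v(x,t)=\theta u_\Omega(x,\theta^{m-1}t),
\end{equation}
and let $w=\psi^{-1}(v)\ge\psi^{-1}(\theta)$. At $t=0$ we have $w=\infty$ in
$\Omega$. Outside $\Omega$ we have $W^*(\cdot,0)=-\infty$, because $\Omega$ is
convex. By Lemma \ref{lF} and Proposition \ref{pF}, $w\ge W^*\ge W$. Letting
$\theta\to1$ and then $k\to\infty$ yields \eqref{ab}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}, parts {\rm(1)} and {\rm(2)}]
Apply \eqref{main} to $\mu\Omega$ and $(1-\mu)\Omega$, where $0<\mu<1$, with
$\tau=\tau_0+\tau_1$. By scaling, $Z_\Omega$ is concave. Taking instead
$\Omega_i=\Omega/2$, $x_i=x/2$ and $\tau_i=\tau'/2$, we obtain
$Z_\Omega(x,\tau)\ge Z_\Omega(x,\tau')$ for $\tau\le\tau'$. The sets in (1) are
$\{Z_\Omega>\tau\psi^{-1}(c)\}$, so they are convex.

In the situation of (2), $u_\Omega>0$ by \eqref{half}, and $u_\Omega<1$ in
$D\times(0,\infty)$ by the strong maximum principle. Thus $w_\Omega(\cdot,t)$ is
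finite, concave and real analytic in $D$. By \eqref{half} it tends to $-\infty$ at
$\partial\Omega$ for \eqref{D} and at infinity for \eqref{C}, locally uniformly in
$t>0$. If it were affine on a segment, it would be affine on the whole intersection
of that line with $D$, which is impossible. So it is strictly concave and attains
its maximum. This proves (2).
\end{proof}

\begin{proof}[Proof of the equality statement in Theorem \ref{thF}]
The stated condition gives equality by scaling. Conversely, let $a+b=1$, and suppose
that \eqref{ab} is an equality with finite terms at some $(x_0,x_1)$ and $t=1$.
Write $w_i=w_{\Omega_i}$ and $w=w_\Omega$, where $\Omega=a\Omega_0+b\Omega_1$, and
define $W$ by \eqref{W}. By the properties just proved, $W$ is finite and continuous
in $D\times(0,\infty)$, and the supremum is attained.

The function $z=w-W$ is nonnegative and vanishes at a point with $t=1$. Let a smooth
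function $\chi$ with $|\nabla\chi|\le1$ touch $z$ from below, for earlier times, at a
point of a given compact set. Lemma \ref{contact}(i) gives $\cL(w-\chi)\le0$ there.
Subtracting $\cL w=0$, we get
\[
2\partial_t\chi\ge s(W)^2\Delta\chi-C(|\nabla\chi|+\chi).
\]
So $z$ is locally a viscosity supersolution of a uniformly parabolic inequality.
The barriers in the proof of the strong maximum principle may be taken arbitrarily
small, so that principle applies (see \cite{DL}). It gives $z\equiv0$ in
$D\times(0,1]$.

Fix $t\in(0,1]$. By strict concavity, $\nabla w$, $\nabla w_0$ and $\nabla w_1$ are
homeomorphisms onto open neighborhoods of $0$. For $P$ in a small ball around $0$,
let $y(P),y_0(P),y_1(P)$ be the preimages of $P$. Since $W=w$, the points
$y_0(P),y_1(P)$ realize \eqref{W} at $y(P)$. Apply Lemma \ref{contact} with
$\omega=w$. As $\cL w=0$ and $s''>0$, we obtain
\begin{equation}\label{same}
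w_0(y_0(P),t)=w_1(y_1(P),t)
\end{equation}
whenever $\Delta w(y(P),t)<0$. Such $P$ are dense, by strict concavity. So
\eqref{same} holds in the whole ball.

The conjugates $h_i(P)=\max_x(w_i(x,t)-P\cdot x)$ are $C^1$ in this ball, with
$\nabla h_i=-y_i$. Identity \eqref{same} says that $h=h_0-h_1$ satisfies
$h=P\cdot\nabla h$. Thus $h$ is homogeneous of degree one and differentiable at $0$,
hence linear. So $e(t)=y_1(P)-y_0(P)$ does not depend on $P$, and
$w_1(\cdot+e(t),t)=w_0(\cdot,t)$ on an open set. By analyticity and the boundary
behavior, this identity holds everywhere.

By \eqref{half}, the set $\{w_i(\cdot,t)>0\}$ lies in $\Omega_i$, and it is nonempty
for small $t$. So $e(t)$ stays bounded as $t\to0$. Passing to a limit $e$ along a
sequence, we find $\Omega_1=\Omega_0+e$. Then $w_1=w_0(\cdot-e,\cdot)$, and
$\nabla w_0(x_0,1)=\nabla w_1(x_1,1)$ forces $x_1=x_0+e$. This is the stated
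condition in the variables of \eqref{ab}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}, part {\rm(3)}]
If $u_{\Omega_i}(x_i,\tau_i^p)<c$ for $i=0,1$, then \eqref{main} gives
$u_{\Omega_0+\Omega_1}(x_0+x_1,(\tau_0+\tau_1)^p)<c$. This proves the inequality.

Consider \eqref{F}, $c<1$ and a bounded convex $\Omega$. As $\tau\to\infty$, we have
$u_\Omega(\tau x,\tau^2)=u_{\Omega/\tau}(x,1)\to1$ uniformly. For \eqref{C} this
follows from stability and \eqref{half}, and the solution of \eqref{D} is larger.
Hence $0<T_c(\Omega)<\infty$ and $\min_xu_\Omega(x,T_c(\Omega))=c$. Suppose that
equality holds in (3). Take $\tau_i=T_c(\Omega_i)^{1/2}$, and let $x_i$ be the
corresponding minimum points. Then both sides of \eqref{main}, with
$\tau=\tau_0+\tau_1$, equal $\tau\psi^{-1}(c)$. By Theorem \ref{thF} the sets are
homothetic. The converse follows by scaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
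We repeat the above arguments with $a=b=1$ and with $\varphi,s_\varphi$ in place of
$\psi,s$. Let $\Omega=\Omega_0+\Omega_1$, and put $w_i=\varphi^{-1}(u_i^k)\ge0$ on
$\overline{D_i^k}$. Define $W$ by \eqref{W}, with $x_i\in\overline{D_i^k}$, on the
compact set $K=\overline{D_0^k}+\overline{D_1^k}\subset\Omega$. The sets $Q$ and $E$
in Sections \ref{s5} and \ref{s6} are now taken inside $K\times[0,T]$. The initial
inequalities hold because $u_\Omega(\cdot,0)=0$ near $K$.

The only new case is an optimal pair in \eqref{W} with, say, $u_1^k(x_1,t)=1$. Then
$\varphi(W(x,t))=u_0^k(x_0,t)$. For small $\eta$ we have
$\overline{D_0^k}+x_1+\eta\subset\Omega$, so comparison in $D_0^k$ gives
$u_\Omega(x+\eta,t)\le\varphi(W(x,t))$. The same holds for the function $v$ in
\eqref{v}. So this case cannot occur at the positive maxima considered in the two
proofs.

At those maxima, therefore, $x_i\in D_i^k$ and $0<u_i^k(x_i,t)<1$ for both $i$, and
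Lemma \ref{contact}(ii) applies by \eqref{triD}. For \eqref{P}, the proof of
Proposition \ref{pP} gives $u_\Omega\le\varphi(W)$. For \eqref{F}, the proof of
Proposition \ref{pF}, with $W$ in place of $W^*$ and (ii) in place of (i), gives
$v\le\varphi(W)$, and we let $\theta\to1$. Finally, let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thH}]
Suppose that $H(g)$ is concave. For \eqref{P}, the function $1-u$ is a positive
solution and $\psi^{-1}(1-u)=H(u)$. Apply Proposition \ref{pP} with $a+b=1$,
$D_0=D_1=D=\Omega$, and all three solutions equal to $1-u$. It shows that
$H(u(\cdot,t))$ is concave.

For \eqref{F}, the function $H(u)$ solves $\cL w=0$ where it is finite, with
$s(\xi)$ replaced by the convex function $s(-\xi)$. For small $\varepsilon>0$, let
$u^\varepsilon$ have initial value $g+\varepsilon<1$ and boundary value
$\varepsilon$. Apply Proposition \ref{pF} with $a=b=1/2$, $w_0=w_1=H(u)$ and
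$w=H(u^\varepsilon)$. It shows that $H(u^\varepsilon(\cdot,t))$ dominates the concave
envelope of $H(u(\cdot,t))$. Since $u^\varepsilon\downarrow u$, the function
$H(u(\cdot,t))$ is concave.

Now suppose that either equation preserves $F$-concavity. On the ball $\{|x|<k\}$,
$k\ge2$, define $g_k$ by
\[
F(g_k(x))=\min\{F(1-1/k),\,-k\,x\cdot e\}+\min\{0,\log(k-|x|)\},
\]
where $e$ is a unit vector. These data are admissible, and they converge almost
everywhere to the characteristic function of $\{x\cdot e<0\}$. By stability, the
solutions at $t=1$ converge to $\psi(x\cdot e)$. Hence $F\circ\psi$ is concave, and
so is $F\circ H^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{thN}}\label{s8}

\begin{proof}[Proof of part {\rm(1)}]
Put $p=2$ for the last two equations, and $\phi(u)=u^m$ for the second. Let
$I=(\xi_-,\xi_+)$ be the interval on which $0<\psi<1$. On $I$ the profile is smooth
and $\varrho=-\psi'>0$. With $A=p\varrho^{p-2}$ or $A=2\phi'(\psi)$, formulas
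\eqref{ode} and \eqref{change} remain valid there. For $p>2$ one has explicitly
$A=\frac{p-2}{2(p-1)}(\xi_+^2-\xi^2)$.

In all three cases $A$ is bounded and nonconstant, and it tends to $0$ at any finite
endpoint of $I$. The flux $J=A\varrho$ tends to $0$ at both endpoints, with Gaussian
decay at an infinite one. Hence $\varrho$ has finite moments, and
\begin{equation}\label{mom}
\int_I\varrho=1,\quad\int_I\xi\varrho=0,\quad\int_I\xi^2\varrho=\int_IA\varrho,
\qquad\lim_{\xi\to\xi_\pm}\frac{A(\xi)}{|\xi|}=0.
\end{equation}
The last property is the one that fast diffusion does not have.

Let $u$ solve \eqref{C} for the unit ball $B$. It is radial and nondecreasing in
$|x|$, and $\int(1-u)\,dx=|B|$ for all $t$. Suppose that \eqref{main} holds for
$\Omega_0=\Omega_1=B/2$ and $\tau_0=\tau_1=\tau/2$, at least where the solutions take
values in $(0,1)$. Then $w=\psi^{-1}(u)$ is concave along radii in the region
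$0<u<1$.

\emph{Step 1: expansion at the boundary.} Rescale around a point of $\partial B$ by
the factor $1/\tau$. By stability and interior regularity, the value of
$u(\cdot,\tau^p)$ at $|x|=1-\tau y$ converges to $\psi(y)$ in $C^\infty_{loc}(I)$ as
$\tau\to0$. So, for $\xi$ in a compact subinterval $I'\subset I$ and small $\tau$, the
level set $\{w(\cdot,\tau^p)=\xi\}$ is a sphere of radius $1-\tau y(\xi,\tau)$.
Here $y$ is smooth and $y\to\xi$ in $C^\infty(I')$. Write
\[
y=\xi+\tau k(\xi,\tau).
\]
Comparison with half-spaces gives $k\ge0$. By our assumption, $k$ is convex in
$\xi$. In these variables the equation $\cL w=0$ reads
\[
y+\tau y_\tau=A\Bigl[(p-1)y_\xi^{-p}y_{\xi\xi}
+\frac{(N-1)\tau y_\xi^{2-p}}{1-\tau y}\Bigr]+\xi y_\xi^{1-p}.
\]
With $\Theta=(1-y_\xi^{1-p})/\tau$, this becomes
\begin{equation}\label{k}
2k+\tau k_\tau=A\Theta_\xi-\xi\Theta+\frac{(N-1)Ay_\xi^{2-p}}{1-\tau y}.
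\end{equation}

\emph{Step 2: passage to the limit.} For $\xi\in I$ let $R(\xi)\ge0$ be the radius of
the ball $\{u(\cdot,\tau^p)<\psi(\xi)\}$. Then $R\le(1-\tau\xi)_+$, and conservation
of mass gives $\int_IR^N\varrho=1$. By \eqref{mom},
\[
\int_I\bigl[(1-\tau\xi)_+^N-R^N\bigr]\varrho
=\frac{N(N-1)}2\,\tau^2\int_IA\varrho+o(\tau^2).
\]
The bracket is nonnegative, and on $I'$ it is at least $N\tau^2kR^{N-1}$. Hence
\begin{equation}\label{mass}
\limsup_{\tau\to0}\int_{I'}2k\varrho\le(N-1)\int_IA\varrho
\qquad\text{for every }I'.
\end{equation}
As $k$ is convex and nonnegative, $k$ and $k_\xi$ are locally bounded as $\tau\to0$.
Therefore $\Theta=(p-1)k_\xi+O(\tau)$. Along a sequence $L\to\infty$, the averages
$L^{-1}\int_{-2L}^{-L}k(\xi,e^\sigma)\,d\sigma$ converge locally uniformly to a convex
function $\bar k\ge0$ on $I$. The averages of $\tau k_\tau$ tend to zero. Passing to
the limit in \eqref{k} in the sense of distributions and multiplying by $\varrho$,
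we obtain
\begin{equation}\label{kbar}
(p-1)(J\bar k')'=\bigl(2\bar k-(N-1)A\bigr)\varrho.
\end{equation}

\emph{Step 3: contradiction.} By \eqref{mass}, the right-hand side of \eqref{kbar} is
integrable, with nonpositive integral. So $J\bar k'$ has finite limits $\ell_\pm$ at
$\xi_\pm$, and $\ell_+\le\ell_-$. On the other hand, $\bar k'$ is nondecreasing and
$J\to0$, so $\ell_-\le0\le\ell_+$. Thus $\ell_\pm=0$. Since $\bar k\ge0$, we get
\[
(p-1)\bar k'(\xi)\le(N-1)\,\frac{\int_\xi^{\xi_+}A(\eta)\varrho(\eta)\,d\eta}
{\int_\xi^{\xi_+}\eta\varrho(\eta)\,d\eta}.
\]
By \eqref{mom}, the right-hand side tends to $0$ as $\xi\to\xi_+$. In the same way
$\liminf_{\xi\to\xi_-}\bar k'\ge0$. By monotonicity $\bar k'\equiv0$. Then
\eqref{kbar} makes $A$ constant, a contradiction.
\end{proof}

\begin{proof}[Proof of part {\rm(2)}]
Let $M>e$ and $\varepsilon=1/\log M$. Choose a smooth convex function $\beta$ with
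$\beta'=\varepsilon$ on $(-\infty,0]$ and $\beta'=1$ on $[1/4,\infty)$. Consider
\begin{equation}\label{beta}
\partial_t\beta(v)=\Delta v,\qquad v=1\text{ on the boundary},\qquad
v=-M\text{ at }t=0.
\end{equation}
The function $u=(\beta(v)-\beta(-M))/(\beta(1)-\beta(-M))$ solves a problem of the
required form. We show that $\{v<1/2\}$ can be nonconvex.

\emph{Step 1: an interval.} Let $v_M$ solve \eqref{beta} on $(0,\pi)$. Let $h$ solve
the heat equation there, with boundary value $1$ and initial value $0$. Comparison
with time translates gives $\partial_tv_M\ge0$, and so
\[
\varepsilon\partial_tv_M\le\partial_x^2v_M\le\partial_tv_M.
\]
The first inequality yields $v_M\le1-M^{1-t}\sin x$. Hence
\begin{equation}\label{early}
v_M(x,t)\to-\infty\quad\text{as }M\to\infty\qquad(0<x<\pi,\ t<1).
\end{equation}

The function $-M(1-h(x,t/\varepsilon))$ is nonpositive, so it solves the equation in
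\eqref{beta}. Comparison gives $v_M\ge-CM^{1-t}$ for $t\ge1$. As $v_M$ is a
supersolution of the heat equation, we get
$v_M(x,t)\ge h(x,t-1-\delta)-CM^{-\delta}$ for $t>1+\delta$ and $0<\delta<1$. For
$t>1-\delta$, we may bound $v_M$ above by the solution of the heat equation with
boundary value $1$ which equals $\max\{v_M,1/4\}$ at time $1-\delta$. Indeed, that
solution is at least $1/4$, so it too solves the equation in \eqref{beta}. Using
\eqref{early} and then letting $\delta\to0$, we find, for $t>1$,
\begin{equation}\label{late}
h(x,t-1)\le\liminf_{M\to\infty}v_M(x,t)\le\limsup_{M\to\infty}v_M(x,t)
\le\tfrac14+\tfrac34h(x,t-1).
\end{equation}

We now work in the $(x,\tau)$-plane, where $t=\tau^2$. Choose $P_1=(\pi/2,\tau_1)$
with $\tau_1>1$ and $h(\pi/2,\tau_1^2-1)<1/3$. On the segment from $P_1$ to $(0,1)$
we have $x/\sqrt{\tau^2-1}\to0$, and so $h(x,\tau^2-1)\to1$. Therefore we can choose
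$P_0=(x_0,\tau_0)$ near $(0,1)$, with $x_0>0$ and $1/2<\tau_0<1$, such that the
segment $P_0P_1$ contains a point $P_2$ at which $\tau>1$ and $h(x,\tau^2-1)>1/2$.
By \eqref{early} and \eqref{late}, we can fix $M$ such that $v_M(x,\tau^2)$ is less
than $1/2$ at $P_0$ and $P_1$, and greater than $1/2$ at $P_2$.

\emph{Step 2: a thin wedge.} Let $V_\delta$ solve \eqref{beta} in the bounded convex
domain
\[
\Omega_\delta=\{y\in\R^N:\ 0<y_1<\pi\delta y_2,\ \ \delta y_2<2,\ \
\delta|y_j|<1\text{ for }j\ge3\}.
\]
For $0<x<\pi$ and $\tau>1/2$ put
$\Pi_\delta(x,\tau)=(x/\tau,1/(\delta\tau),0,\dots,0)$. Seen from this point,
$\Omega_\delta$ converges to a slab of width $\pi/\tau$ as $\delta\to0$. The equation
is uniformly parabolic. So interior and boundary H\"older estimates, together with
uniqueness in the slab, give
\[
V_\delta(\Pi_\delta(x,\tau),1)\to v_M(x,\tau^2).
\]
The map $\Pi_\delta$ is projective, so $\Pi_\delta(P_2)$ lies between
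$\Pi_\delta(P_0)$ and $\Pi_\delta(P_1)$. Hence $\{V_\delta(\cdot,1)<1/2\}$ is not
convex for small $\delta$.
\end{proof}

\end{document}
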